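# A short proof that projections have at most 1/p semiclassical derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafleche proved that orthogonal projections of rank $h^{-d}$ on $L^2(\mathbb R^d)$ cannot stay bounded in the quantum Besov space $\dot{\mathcal B}^s_{p,q}$ as $h\to0$ if $s>1/p$, or if $s=1/p$ and $q<\infty$. He extended this to non-self-adjoint projections under an extra hypothesis, which he conjectured to be unnecessary. We give a short, self-contained proof that treats self-adjoint and non-self-adjoint projections together and uses no compactness argument, Sobolev embedding or interpolation theory. It also proves the conjecture and gives the optimal rate of divergence on the critical line.

## 1. The theorem

Let $d\ge1$, $h=2\pi\hbar$ and $\mathbf p=-i\hbar\nabla$. For $z=(x_0,\xi_0)\in\mathbb R^{2d}$, the unitary Weyl operator $W_z=e^{i(\xi_0\cdot x-x_0\cdot\mathbf p)/\hbar}$ acts on $L^2(\mathbb R^d)$ by
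$$(W_zf)(x)=e^{i\xi_0\cdot(x-x_0/2)/\hbar}f(x-x_0).$$
The operators $W_zW_w$ and $W_{z+w}$ agree up to a phase. Put $T_zA=W_zAW_z^*$ for an operator $A$, and $T_zu=u(\cdot-z)$ for a function $u$ on $\mathbb R^{2d}$. In both cases write $\Delta_z=T_z-1$, so that $\Delta_z^2=T_{2z}-2T_z+1$.

Let $\|A\|_{\mathcal L^p}=(h^d\operatorname{Tr}|A|^p)^{1/p}$, and let $\|A\|_{\mathcal L^\infty}=\|A\|$ be the operator norm. With $d\nu=|z|^{-2d}dz$, the quantum Besov and Sobolev seminorms of [1, 2] are
$$
\begin{aligned}
\|A\|_{\dot{\mathcal B}^s_{p,q}}&=\big\|\,|z|^{-s}\|\Delta_z^2A\|_{\mathcal L^p}\big\|_{L^q(\nu)},\\
\|A\|_{\dot{\mathcal W}^{s,p}}&=\kappa_{s,p}\,\big\|\,|z|^{-s}\|\Delta_zA\|_{\mathcal L^p}\big\|_{L^p(\nu)}\qquad(0<s<1),\\
\|A\|_{\dot{\mathcal W}^{1,p}}&=\Big\|\Big(\sum_{j=1}^{2d}|\boldsymbol\nabla_jA|^2\Big)^{1/2}\Big\|_{\mathcal L^p},\qquad \boldsymbol\nabla A=\Big([\nabla,A],\ \Big[\frac{x}{i\hbar},A\Big]\Big).
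\end{aligned}
$$
Here $\kappa_{s,p}>0$ is independent of $\hbar$, and the value $+\infty$ is allowed. The classical seminorm $\|u\|_{\dot B^s_{p,q}}$ is given by the first formula with $L^p$ in place of $\mathcal L^p$.

A **normalized projection** is a compact operator $P$, not necessarily self-adjoint, with $P^2=P$ and $h^d\operatorname{Tr}P=1$. Its rank equals its trace $h^{-d}$, so in particular $h\le1$.

**Theorem.** *Let $0\le s\le1$ and $1\le p,q\le\infty$. Let $P_\hbar$ be normalized projections, with $\hbar\to0$ along a sequence.*

*(a) If $s>1/p$, or if $s=1/p$ and $q<\infty$, then $\|P_\hbar\|_{\dot{\mathcal B}^s_{p,q}}\to\infty$.*

*(b) If $s\ge1/p$ and $p>1$, then $\|P_\hbar\|_{\dot{\mathcal W}^{s,p}}\to\infty$.*

In (b) it is understood that $s>0$, the range in which [1] defines the Sobolev seminorms.

### Previous results

Lafleche [1, Theorem 1] established this statement when the $P_\hbar$ are self-adjoint, or $p\ge 2d/(d+s)$, or the $P_\hbar$ are bounded in $\mathcal L^{2+\delta}$ for some $\delta>0$. He conjectured the remaining case in the caption of his Figure 2.

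The range of exponents is optimal. Spectral projections of suitable Schrödinger operators are bounded in $\dot{\mathcal W}^{1,1}$ and $\dot{\mathcal B}^{1/p}_{p,\infty}$, by work of Fournais–Mikkelsen [3], Lafleche [1] and Cárdenas–Lafleche [4].

The proof in [1] is the only one I know of, and the 2026 paper [5] still refers to it for this result. It constructs a nonzero limit of translated Husimi functions, using the quantum Sobolev inequalities of [2], Gagliardo–Nirenberg inequalities and concentration-compactness. It identifies the limit as an indicator function, using a product estimate for Toeplitz operators and bilinear real interpolation. It then quotes the classical theorem on the regularity of indicator functions [6]. Further arguments handle $p<2$, separately for self-adjoint and non-self-adjoint projections.

### What is new

We keep Lafleche's idea of comparing the Husimi function with an indicator function, but use none of the tools just listed. The comparison is made at fixed $\hbar$ and in $L^1$, so no limit has to be extracted and no mass can be lost. The key step is to replace $P^2=P$ by
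$$QP=P,\qquad PQ=Q,$$
where $Q$ is the orthogonal projection onto the range of $P$. In these products one factor has norm $1$, however large $P$ is.

The proof consists of three short lemmas. It uses only Plancherel's theorem, the singular value decomposition and elementary inequalities. The removal of the extra hypothesis and the rates in Section 6 are by-products.

Below, $c,C>0$ depend only on $d,s,p,q$. Inner products are linear in the second variable.

## 2. The Husimi function is almost multiplicative

Plancherel's theorem in the momentum component of $w$, followed by integration in the position component, gives Moyal's identity (see [7, Chapter 1]): for $f,g,f',g'\in L^2(\mathbb R^d)$,
$$h^{-d}\int_{\mathbb R^{2d}}\langle f,W_wg\rangle\langle W_wg',f'\rangle\,dw=\langle f,f'\rangle\langle g',g\rangle.\tag{1}$$

Let $\phi(x)=(\pi\hbar)^{-d/4}e^{-|x|^2/(2\hbar)}$ and $\phi_z=W_z\phi$. The Husimi function of a bounded operator $A$ is $H_A(z)=\langle\phi_z,A\phi_z\rangle$. For $A$ of finite rank it has the standard properties
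$$H_{T_wA}=T_wH_A,\qquad \int H_A=h^d\operatorname{Tr}A,\qquad \|H_A\|_{L^p}\le\|A\|_{\mathcal L^p}.\tag{2}$$

The first property, and the third for $p=\infty$, are immediate. For the rest, take a singular value decomposition $A=\sum_j\lambda_j|e_j\rangle\langle f_j|$. Then $H_A=\sum_j\lambda_ja_j$ with $a_j(z)=\langle f_j,\phi_z\rangle\langle\phi_z,e_j\rangle$. By (1), Cauchy–Schwarz and Bessel's inequality,
$$\int a_j=h^d\langle f_j,e_j\rangle,\qquad\int|a_j|\le h^d,\qquad\sum_j|a_j|\le1.$$
This gives the trace formula. The norm bound follows by integrating Jensen's inequality $|H_A|^p\le\sum_j\lambda_j^p|a_j|$.

Set
$$K(w)=h^{-d}|\langle W_w\phi,\phi\rangle|=h^{-d}e^{-|w|^2/(4\hbar)},\qquad \varepsilon(A)=\int K(w)\,\|\Delta_wA\|_{\mathcal L^1}\,dw,$$
and note that $\int K=2^d$. The next lemma is a trace-norm form of the familiar asymptotic multiplicativity of Husimi functions; compare Werner [8] for the operator-norm setting.

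**Lemma 1.** *If $A$ has finite rank and $\|B\|\le1$, then*
$$\|H_{BA}-H_BH_A\|_{L^1}\le\varepsilon(A),\qquad\|H_{AB}-H_AH_B\|_{L^1}\le\varepsilon(A).$$

*Proof.* Let $k(z,w)=h^{-d}\langle W_w\phi_z,\phi_z\rangle$, so that $|k(z,w)|=K(w)$. For bounded $X,Y$, identity (1) with $f=X^*\phi_z$, $g=Y\phi_z$ and $f'=g'=\phi_z$ reads
$$H_X(z)H_Y(z)=\int k(z,w)\,H_{XW_wY}(z)\,dw.$$
Apply this to $(X,Y)=(B,A)$ and to $(X,Y)=(BA,I)$, and subtract:
$$H_B(z)H_A(z)-H_{BA}(z)=\int k(z,w)\,H_{B[W_w,A]}(z)\,dw.$$
Since $[W_w,A]=(\Delta_wA)W_w$, (2) gives $\|H_{B[W_w,A]}\|_{L^1}\le\|\Delta_wA\|_{\mathcal L^1}$. Taking the $L^1$ norm in $z$ proves the first bound. The second is the first applied to $A^*$ and $B^*$, because $H_{X^*}=\overline{H_X}$ and $\varepsilon(A^*)=\varepsilon(A)$. ∎

## 3. A regular projection is close to an indicator function

If $P$ is a normalized projection, then $\Delta_w^2P$ has rank at most $3h^{-d}$. Hölder's inequality for its singular values gives
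$$\|\Delta_w^2P\|_{\mathcal L^1}\le3\,\|\Delta_w^2P\|_{\mathcal L^p}.\tag{3}$$

**Lemma 2.** *Let $P$ be a normalized projection, let $0<s\le1$, and put $M=\|P\|_{\dot{\mathcal B}^s_{p,q}}$. There is a measurable set $E\subset\mathbb R^{2d}$ such that*
$$\|H_P-\mathbf 1_E\|_{L^1}\le C\hbar^{s/4}(1+M).$$

*Proof.* Let $Q$ be the orthogonal projection onto the range of $P$. Write $u=H_P$, $m=H_Q$ and $\varepsilon=\varepsilon(P)<\infty$. Then $0\le m\le1$ and $\int m=1$. Since $QP=P$ and $PQ=Q$, Lemma 1 with $A=P$ and $B=Q$ gives
$$\|(1-m)u\|_{L^1}\le\varepsilon,\qquad\|m(1-u)\|_{L^1}\le\varepsilon.\tag{4}$$
Take $E=\{m>1/2\}$. On $E$ we have $|1-u|\le2m|1-u|$, and off $E$ we have $|u|\le2(1-m)|u|$. Hence
$$\|u-\mathbf 1_E\|_{L^1}\le4\varepsilon.$$

It remains to bound $\varepsilon$. Subtracting the two functions in (4) gives $\|u-m\|_{L^1}\le2\varepsilon$. By polar decomposition, $|P|=VP$ with $\|V\|\le1$. Since $|H_V|\le1$, Lemma 1 yields
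$$\|P\|_{\mathcal L^1}=\int H_{VP}\le\|u\|_{L^1}+\varepsilon\le1+3\varepsilon.\tag{5}$$

We pass from first to second differences by the telescoping familiar from the Landau and Marchaud inequalities. For every integer $n\ge1$,
$$n\Delta_w=\Delta_{nw}-\sum_{0\le j<l<n}T_{jw}\Delta_w^2.$$
Translations are isometries of $\mathcal L^1$, so (3) and (5) give
$$\|\Delta_wP\|_{\mathcal L^1}\le\frac2n(1+3\varepsilon)+2n\,\|\Delta_w^2P\|_{\mathcal L^p}.$$
Integrate this against $K$. By Hölder's inequality with $1/q+1/q'=1$ and the substitution $w=\sqrt\hbar\,v$,
$$\int K(w)\|\Delta_w^2P\|_{\mathcal L^p}\,dw\le M\,\big\|\,|w|^{s+2d/q}K(w)\big\|_{L^{q'}(dw)}=C\hbar^{s/2}M.$$
Therefore
$$\varepsilon\le\frac{2^{d+1}}n(1+3\varepsilon)+Cn\hbar^{s/2}M.$$
Choose $n=\lceil2^{d+4}\hbar^{-s/4}\rceil$. The coefficient of $\varepsilon$ on the right is then at most $3/8$, and we obtain $\varepsilon\le C\hbar^{s/4}(1+M)$. ∎

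## 4. A function close to an indicator function is rough

The last lemma is a stable version of the classical obstruction for indicator functions [6, 9]. It rests on the well-known subadditivity of $z\mapsto|E\setminus(E+z)|$.

**Lemma 3.** *Let $u\in L^1(\mathbb R^{2d};\mathbb C)$ satisfy $\int u=1$ and $\|u-\mathbf 1_E\|_{L^1}\le2^{-J-5}$, for a measurable set $E$ and an integer $J\ge0$. Then*
$$\|u\|_{\dot B^s_{p,q}}\ge c\,\big\|\big(2^{j(s-1/p)}\big)_{j=0}^J\big\|_{\ell^q}.$$

*Proof.* The hypotheses imply $1/2\le|E|\le2$. The function $D(z)=|E\setminus(E+z)|$ satisfies $D(z+z')\le D(z)+D(z')$, and by Fubini's theorem
$$\int\big(|E|-D(z)\big)\,dz=\int|E\cap(E+z)|\,dz=|E|^2.$$
By Markov's inequality, $D\ge|E|/2\ge1/4$ outside a set of measure at most $2|E|\le4$. Fix $R=R(d)$ so that the shell $\{R\le|z|<2R\}$ has volume $5$. The part $G$ of this shell where $D\ge1/4$ then has $|G|\ge1$.

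Let $0\le j\le J$ and $z\in2^{-j}G$, and put $F=E\setminus(E+z)$. Subadditivity gives $|F|\ge2^{-j}D(2^jz)\ge2^{-j-2}$. On $F$ we have $\Delta_z^2\mathbf 1_E=\mathbf 1_{E+2z}+1\ge1$. Hence
$$|F|\le\int_F|\Delta_z^2u|+4\|u-\mathbf 1_E\|_{L^1}\le|F|^{1-1/p}\|\Delta_z^2u\|_{L^p}+\tfrac12|F|.$$
Thus $\|\Delta_z^2u\|_{L^p}\ge\frac12|F|^{1/p}\ge\frac18\,2^{-j/p}$, and so
$$|z|^{-s}\|\Delta_z^2u\|_{L^p}\ge c\,2^{j(s-1/p)}\qquad\text{for }z\in2^{-j}G.$$
The sets $2^{-j}G$ are disjoint, and $\nu(2^{-j}G)=\nu(G)\ge(2R)^{-2d}$. Taking the $L^q(\nu)$ norm proves the lemma. ∎

## 5. Proof of the theorem

**(a)** Let $s>0$, and suppose that $\|P_\hbar\|_{\dot{\mathcal B}^s_{p,q}}\le M_0<\infty$ along a subsequence. Fix $J$. By Lemma 2, the function $H_{P_\hbar}$ satisfies the hypotheses of Lemma 3 for all small $\hbar$ in this subsequence. With (2), this gives
$$M_0\ge\|H_{P_\hbar}\|_{\dot B^s_{p,q}}\ge c\,\big\|\big(2^{j(s-1/p)}\big)_{j=0}^J\big\|_{\ell^q}.$$
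Under the assumptions of (a), the right side tends to infinity with $J$. This is a contradiction.

If $s=0$, then $p=\infty$ and $q<\infty$, and the seminorm is infinite for every normalized projection $P$. Indeed, by (2) and (3),
$$3\|\Delta_z^2P\|_{\mathcal L^\infty}\ge\|\Delta_z^2H_P\|_{L^1}\longrightarrow4\|H_P\|_{L^1}\ge4\qquad(|z|\to\infty),$$
and the exterior of every ball has infinite $\nu$-measure.

**(b)** We have $\|\Delta_z^2P\|_{\mathcal L^p}\le2\|\Delta_zP\|_{\mathcal L^p}$. For $0<s<1$ this gives $\|P\|_{\dot{\mathcal B}^s_{p,p}}\le C\|P\|_{\dot{\mathcal W}^{s,p}}$, and (a) applies with $q=p$.

For $s=1$ we may assume $\|P\|_{\dot{\mathcal W}^{1,p}}<\infty$. Differentiating the matrix elements of $T_{tz}P$ between Schwartz functions gives
$$\Delta_zP=-\int_0^1T_{tz}(z\cdot\boldsymbol\nabla P)\,dt.\tag{6}$$
Hence $\|P\|_{\dot{\mathcal B}^1_{p,\infty}}\le C\|P\|_{\dot{\mathcal W}^{1,p}}$, and (a) applies because $1>1/p$. ∎

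## 6. Complement: rates of divergence

This section is not needed for the theorem. Since the lemmas hold at fixed $\hbar$, they also give explicit rates.

**Corollary.** *Let $0<s\le1$. For all sufficiently small $\hbar$, every normalized projection $P$ satisfies*
$$\|P\|_{\dot{\mathcal B}^s_{p,q}}\ge\begin{cases}c\,\hbar^{-s(s-1/p)/8}&\text{if }s>1/p,\\[2pt] c\,|\log\hbar|^{1/q}&\text{if }s=1/p\text{ and }q<\infty.\end{cases}$$
*The logarithmic rate is optimal.*

We do not claim that the power in the first case is optimal.

*Proof.* Let $M=\|P\|_{\dot{\mathcal B}^s_{p,q}}$. If $M\ge\hbar^{-s/8}$, both bounds hold. Otherwise Lemma 2 gives $\|H_P-\mathbf 1_E\|_{L^1}\le C\hbar^{s/8}$. Lemma 3 then applies with $2^J\ge c\hbar^{-s/8}$, and together with (2) it gives both bounds.

For optimality we use the harmonic oscillator, as in [1, Section 3]. Let $P$ be the orthogonal projection onto the span of the Hermite eigenfunctions $\psi_\alpha$ of $|\mathbf p|^2+|x|^2$ with $|\alpha|\le n$. Take $h^{-d}=\binom{n+d}{d}$, so that $n$ is comparable to $1/\hbar$.

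Let $X,Y$ be components of $x$ or $\mathbf p$. Each changes the level $|\alpha|$ by $\pm1$ and has norm $O(\sqrt{n\hbar})=O(1)$ on the levels up to $n+3$. So $[X,P]$ and $[Y,[X,P]]$ vanish on all levels other than $n-1,\dots,n+2$, and have operator norm $O(1)$. Their rank is $O(n^{d-1})$, so their $\mathcal L^1$ norms are $O(\hbar)$.

Using (6) once gives $\|\Delta_zP\|_{\mathcal L^1}\le C|z|$. Using it twice gives $\|\Delta_z^2P\|_{\mathcal L^1}\le C|z|^2/\hbar$. Also, $\Delta_z^2P$ has norm at most $4$ in both $\mathcal L^1$ and $\mathcal L^\infty$. For $p,q<\infty$ we conclude that
$$\|\Delta_z^2P\|_{\mathcal L^p}^p\le4^{p-1}\|\Delta_z^2P\|_{\mathcal L^1}\le C\min\big(1,\ |z|,\ |z|^2/\hbar\big),$$
and therefore
$$\|P\|_{\dot{\mathcal B}^{1/p}_{p,q}}^q\le C\int_0^\infty\min\Big(\frac1r,\ 1,\ \frac r\hbar\Big)^{q/p}\frac{dr}r\le C\,|\log\hbar|.\qquad∎$$
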